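\documentclass[11pt,oneside]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spec}{Spec}

\title{A Gaffney--Lazarsfeld theorem for Lagrangian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every Lagrangian fibration $X\to\bP^n$ of a projective hyper-K\"ahler manifold and every $k\le n/2$, fibers whose Picard group contains $\bG_a^k$ occur in codimension at most $2k$. The proof extends Mumford's relation for the Hodge bundle to arbitrary smooth families of commutative algebraic groups.
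\end{abstract}

\maketitle

\section{Introduction}

Lagrangian fibrations $\pi:X\to\bP^n$ of hyper-K\"ahler manifolds are the higher dimensional analogues of elliptic $K3$ surfaces.\footnote{A smooth base is always $\bP^n$ by Hwang \cite{Hwang}, and the recent preprint \cite{OAI} removes the smoothness assumption.} Their singular fibers are well understood in codimension one. By Hwang and Oguiso \cite{HO}, the discriminant is a non-empty hypersurface, and the fiber over its general point is built from a curve of Kodaira-like type and an abelian variety of dimension $n-1$. The types which survive a general deformation were restricted by Lehn \cite{Lehn} and Sawon \cite{Sawon}, and they are expected to be semistable. In higher codimension, the general theory (e.g.\ the support theorem \cite{dCKS}) controls the strata that occur, but it does not say which ones have to occur. It is thus a natural problem to decide how degenerate the fibers of $\pi$ are forced to be.

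To measure the degeneration, we use the group $\Pic^0(X_b)$ of the scheme theoretic fiber. It is a commutative algebraic group of dimension $n$, hence an extension of an abelian variety of dimension $a(b)$ by $\bG_m^{t(b)}\times\bG_a^{u(b)}$. We call $u(b)$ the \emph{unipotent rank}. For instance, a nodal cubic has $u=0$ and a cuspidal cubic has $u=1$. Our main result is an existence theorem in every even codimension, with no assumption on the deformation type, the polarization, or the singularities of the fibers.

\begin{thm}\label{main}
Let $\pi:X\to\bP^n$ be a Lagrangian fibration of a projective hyper-K\"ahler manifold. For every integer $0\le k\le n/2$, the locus
\[
\Sigma_k=\{b\in\bP^n\mid u(b)\ge k\}
\]
is closed, non-empty, and of dimension at least $n-2k$.
\end{thm}

In particular, $\pi$ has a fiber whose abelian part has dimension at most $\lceil n/2\rceil$. Moreover, for $n\ge2$ no deformation can make all the fibers semistable (Cor.~\ref{cor_fibers}). The bound is attained for every $k$ by the fibration of Laza, Sacc\`a and Voisin \cite{LSV} on a manifold of OG10 type (Prop.~\ref{sharp}). The statement is parallel to the theorem of Gaffney and Lazarsfeld \cite{GL}: for an irreducible normal covering of $\bP^n$ of degree $d$ and $k\le\min(n,d-1)$, at least $k+1$ sheets come together along a locus of codimension at most $k$.

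By Matsushita \cite{Mat05}, the Lie algebra of $\Pic^0_{X/\bP^n}$ is the cotangent bundle of $\bP^n$. We deduce Theorem \ref{main} from this and from the following vanishing theorem, which is of independent interest.

\begin{thm}\label{vanishing}
Let $S$ be a separated scheme of finite type over $\C$, and let $G\to S$ be a smooth commutative group algebraic space of finite presentation with connected fibers. Assume that all the fibers have unipotent rank at most $u$. Then
\[
c_{2k}\bigl(\Lie G\oplus(\Lie G)^\vee\bigr)=0\qquad\text{for all }k>u,
\]
as operators on $\CH_*(S)_\Q$.
\end{thm}

For $u=0$ this is Mumford's relation $c(\mathbb E)c(\mathbb E^\vee)=1$ for the Hodge bundle. It was proved in cohomology and for stable curves by Mumford \cite{Mum77,Mum83}, in the Chow ring of $\calA_g$ by van der Geer \cite{vdG}, and on toroidal compactifications by Esnault and Viehweg \cite{EV}. We use this case as an input, and together with Matsushita's theorem it already gives $k=1$ in Theorem \ref{main}. For $u>0$, the closest result that we know is the formula of Cavalieri and Williams \cite{CW} for pseudostable curves. It expresses the failure of Mumford's relation by boundary classes, using the contraction of elliptic tails to cusps. No such explicit model is available for the fibers of a Lagrangian fibration, which may be non-reduced and have non-planar singularities.

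The difficulty in Theorem \ref{vanishing} is that a class may vanish on each stratum of $S$ without vanishing on $S$. We get around this by working with the whole Chern polynomial. Localizing a top Chern class on a projective bundle, we write the Chern polynomial of $G$ as a sum of pushforwards of multiples of Chern polynomials of semi-abelian schemes (Prop.~\ref{key}). When this is done twice, the two semi-abelian schemes in each term are nested, and Mumford's relation applies to the smaller one.

We should also say what we do not prove. By Beauville's argument with torsion points \cite{Beau}, only the fibers with no abelian part contribute to the Euler number of $X$. For example, for OG10 type there are $176{,}904$ such fibers in the model of \cite{LSV} (see \cite{HLS}). The expected positivity of the Chern numbers of hyper-K\"ahler manifolds (see \cite{OSV}) thus predicts that a fiber with $a(b)=0$ always exists. Theorem \ref{main} gives only $a(b)\le\lceil n/2\rceil$, and it does not decide whether $\chi(X)\ne0$.

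\section{Commutative groups and semi-abelian reduction}\label{sec_red}

\subsection{Preliminaries}
We work over $\C$. Varieties are integral, and Chow groups have rational coefficients. A \emph{cover} of a variety is a proper surjective morphism onto it from a smooth variety. Proper surjective morphisms induce surjections on Chow groups. By the projection formula, a relation among Chern classes can therefore be checked on a cover.

By a \emph{group over $S$} we mean a smooth commutative group algebraic space $G\to S$ of finite presentation, with connected fibers of constant dimension. It need not be separated. We set $\omega_G=(\Lie G)^\vee$, and we denote by $u_G(s)$ the dimension of the unipotent radical of the fiber at $s\in S$. A \emph{semi-abelian scheme} is a separated group scheme of this kind with $u_G=0$.

A homomorphism of commutative algebraic groups over a field will be called \emph{admissible} if the identity component of its kernel is unipotent. Since the characteristic is zero, this is equivalent to saying that the kernel has only finitely many geometric torsion points. There are no non-zero homomorphisms from $\bG_a$ to a semi-abelian variety. Hence, if $f:G\to A$ is admissible, with $G$ connected and $A$ semi-abelian, the identity component of $\ker f$ is the unipotent radical of $G$. In particular,
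\begin{equation}\label{dimimage}
\dim f(G)=\dim G-u_G .
\end{equation}

\subsection{Specialization of homomorphisms}
We first check that admissibility is preserved by specialization.

\begin{lemma}\label{torsion}
Let $R\supset\C$ be a discrete valuation ring with fraction field $K$ and residue field $\kappa$, and let $f:G\to G'$ be a homomorphism of groups over $R$. If $f_K$ is admissible, then so is $f_\kappa$.
\end{lemma}

\begin{proof}
We may assume that $R$ is strictly henselian. Let $F\subset G$ be the closure of the finite set of torsion points of $\ker f_K$. Since $G$ is of finite presentation, $F$ meets $G_\kappa$ in a finite set.

Let $x\in\ker f_\kappa$ be a point of finite order $N$. Multiplication by $N$ is \'etale on $G$ and on $G'$, so $G[N]$ and $G'[N]$ are \'etale over $R$. Thus $x$ lifts to a section $\tilde x\in G[N](R)$. The section $f(\tilde x)$ of $G'[N]$ agrees with the zero section on an open subset of $\Spec R$ containing the closed point, that is, everywhere. So $\tilde x_K$ is a torsion point of $\ker f_K$, and $x\in F$. Therefore $\ker f_\kappa$ has finitely many torsion points.
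\end{proof}

\begin{lemma}\label{neron}
With $R$ as above, let $G$ be a group over $R$ and $\calA$ a semi-abelian scheme over $R$. Every homomorphism $G_K\to\calA_K$ extends to a homomorphism $G\to\calA$.
\end{lemma}

\begin{proof}
The semi-abelian variety $\calA_K$ has a N\'eron model $\mathcal N$, which is smooth, separated and locally of finite type over $R$ \cite[\S10.1--10.2]{BLR}. By \'etale descent, the N\'eron mapping property holds for smooth algebraic spaces. Since the fibers of $G$ and $\calA$ are connected, we obtain homomorphisms $G\to\mathcal N^0$ and $\calA\to\mathcal N^0$ to the identity component.

It remains to see that the second one is an isomorphism. By Lemma \ref{torsion} it is admissible on the special fiber, so its kernel there is finite. It is therefore \'etale. Being birational and separated, it is an open immersion by Zariski's main theorem. It is surjective because the fibers of $\mathcal N^0$ are connected.
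\end{proof}

Over a base of higher dimension we will only need to extend the differential of a homomorphism.

\begin{prop}\label{extension}
Let $T$ be a smooth variety with generic point $\eta$. Let $G$ be a group over $T$ of relative dimension $g$, let $\calA$ be a semi-abelian scheme over $T$, and let $f:G_\eta\to\calA_\eta$ be admissible.
\begin{enumerate}
\item The differential of $f$ extends to a morphism of vector bundles $\varphi:\Lie G\to\Lie\calA$.
\item For every point $\xi\in T$, there are a finitely generated extension $\kappa$ of $\kappa(\xi)$ and an admissible homomorphism $f_\kappa:G_\kappa\to\calA_\kappa$ with differential $\varphi\otimes\kappa$.
\item The rank of $\varphi$ at $\xi$ is $g-u_G(\xi)$. In particular, if $G$ is semi-abelian, then $\varphi$ is the inclusion of a subbundle.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{neron}, the differential of $f$ is regular at all points of codimension one. Since $T$ is normal, this proves (1).

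In (2) we may assume $\xi\neq\eta$. The order of vanishing at $\xi$ defines a discrete valuation ring $R\subset\C(T)$ dominating $\calO_{T,\xi}$, and its residue field $\kappa$ is finitely generated over $\kappa(\xi)$. By Lemma \ref{neron}, $f$ extends to $f_R:G_R\to\calA_R$. The differential of $f_R$ is $\varphi\otimes R$, because the two agree over $\C(T)$. The special fiber of $f_R$ is admissible by Lemma \ref{torsion}.

Finally, (3) follows from (2) and \eqref{dimimage}.
\end{proof}

\subsection{Semi-abelian models and Mumford's relation}
We use the following two results.
\begin{itemize}
\item[(G)] (Gabber, see \cite{Del}.) An abelian variety over the function field of a variety $S$ extends to a semi-abelian scheme over some cover of $S$.
\item[(M)] (Esnault--Viehweg \cite{EV}.) Let $\overline{\calA}_{g,3}$ be a smooth projective toroidal compactification of the moduli space of principally polarized abelian varieties with level $3$ structure (see \cite{FC}). The Hodge bundle $\mathbb E$ of its universal semi-abelian scheme satisfies $c(\mathbb E)c(\mathbb E^\vee)=1$ in the rational Chow ring.
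\end{itemize}
Both remain true when the generic fiber has a toric part.

\begin{prop}\label{models}
\leavevmode
\begin{enumerate}
\item A semi-abelian variety $A$ over the function field of a variety $S$ extends to a semi-abelian scheme over some cover of $S$.
\item Every semi-abelian scheme $\calA$ over a smooth variety satisfies $c(\omega_\calA)c(\omega_\calA^\vee)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By (G), there is a cover $T\to S$ over which the torus of $A$ splits and the abelian quotient of $A$ extends to a semi-abelian scheme $\calC$. It is enough to extend to $\calC$ any given extension of $\calC_\eta$ by $\bG_m$.

We claim that, for every fiber power $\calC^m$, restriction to the generic fiber is an equivalence between the groupoids of line bundles rigidified along the zero section. Indeed, $\calC^m$ is smooth, so a line bundle on the generic fiber extends. The extension can be rigidified after twisting by a line bundle from $T$. Next, an isomorphism over $\eta$ has its divisor pulled back from $T$, since the fibers of $\calC^m$ are smooth and geometrically connected. If the isomorphism respects the rigidifications, this divisor is zero. This proves the claim.

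An extension by $\bG_m$ consists of a rigidified line bundle on $\calC$ and a multiplication isomorphism on $\calC^2$, subject to identities on $\calC^2$ and $\calC^3$. By the claim, all of these extend from the generic fiber. We obtain a model
\begin{equation}\label{standard}
0\to\bG_m^t\to\calA'\to\calC\to0
\end{equation}
of $A$ over $T$.

(2) We may pass to covers. By Proposition \ref{extension}(3), semi-abelian schemes with isogenous generic fibers have isomorphic Lie algebras. So we can replace $\calA$ by a model as in \eqref{standard}. Since $\Lie\bG_m^t$ is trivial, we can then replace it by $\calC$. After a further cover, $\calC_\eta$ is isogenous to a principally polarized abelian variety with level $3$ structure, whose moduli map extends to a morphism to $\overline{\calA}_{g,3}$. Then $\omega_\calC$ is the pullback of $\mathbb E$, and (M) applies.
\end{proof}

Let $G$ be a group over $S$ of relative dimension $g$. A \emph{reduction of $G$} is a triple $(T,\calA,f)$, where
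\begin{itemize}
\item $T$ is a smooth variety, with generic point $\eta$ and a proper morphism $j:T\to S$;
\item $\calA$ is a semi-abelian scheme over $T$;
\item $f:(j^*G)_\eta\to\calA_\eta$ is a surjective admissible homomorphism.
\end{itemize}
We do not require $j$ to be surjective. By \eqref{dimimage},
\begin{equation}\label{dimred}
\operatorname{rk}\omega_\calA=g-u_G(j(\eta)).
\end{equation}
Every closed subvariety $Z\subset S$ is covered by a reduction. To see this, apply Proposition \ref{models}(1) to the generic fiber of $G|_Z$ modulo its unipotent radical.

\begin{cor}\label{closed}
The loci $\{s\in S\mid u_G(s)\ge k\}$ are closed.
\end{cor}

\begin{proof}
Cover each irreducible component of $S$ by a reduction $(T,\calA,f)$. By Proposition \ref{extension}(3), the preimage of the locus in $T$ is a degeneracy locus of $\varphi$, hence closed. The claim follows since $T\to S$ is proper.
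\end{proof}

\section{The Chern classes of a commutative group}\label{sec_chern}

For a vector bundle $V$ of rank $r$ we write
\[
P_V(z)=z^r+c_1(V)z^{r-1}+\dots+c_r(V).
\]
We view $P_V(z)$ as an operator on polynomials in $z$ with coefficients in the Chow groups. It is multiplicative in exact sequences, and
\begin{equation}\label{square}
P_V(z)P_V(-z)=(-1)^r\sum_{k=0}^{r}c_{2k}(V\oplus V^\vee)\,z^{2r-2k}.
\end{equation}
For a group $G$ we abbreviate $P_G=P_{\omega_G}$, and we omit pullbacks from the notation. Thus Proposition \ref{models}(2) says that a semi-abelian scheme $\calA$ of relative dimension $r$ satisfies
\begin{equation}\label{mumford}
P_\calA(z)P_\calA(-z)=(-1)^rz^{2r}.
\end{equation}

\subsection{Localization of the Chern polynomial}
Fix a reduction $(T,\calA,f)$ of $G$, and let $\varphi:\Lie G\to\Lie\calA$ be the morphism on $T$ given by Proposition \ref{extension}. If $\varphi$ is everywhere surjective, then $P_\calA$ divides $P_G$. In general the rank of $\varphi$ drops. The next lemma shows that its images are still accounted for by finitely many reductions.

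\begin{lemma}\label{strata}
There are finitely many reductions $(T_i,\calA_i,f_i)$ of $G_T$, with structure maps $j_i:T_i\to T$, such that:
\begin{enumerate}
\item $\Lie\calA_i$ is a subbundle of $j_i^*\Lie\calA$ containing the image of $j_i^*\varphi$;
\item for every closed point $x\in T$, there are $i$ and $y\in j_i^{-1}(x)$ such that the image of $\varphi(x)$ is the fiber of $\Lie\calA_i$ at $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z\subset T$ be a closed subvariety with generic point $\xi$, and let $f_\kappa$ be as in Proposition \ref{extension}(2). Its image is a semi-abelian subvariety $A'\subset\calA_\kappa$. Choose a variety proper over $Z$ with function field $\kappa$. By Proposition \ref{models}(1), it has a cover $T'$ over which $A'$ extends to a semi-abelian scheme $\calA'$. Together with the base change of $f_\kappa$, this is a reduction of $G_T$. Let $j':T'\to T$ be its structure map.

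Apply Proposition \ref{extension}(3) to the inclusion of the generic fiber of $\calA'$ in that of $j'^*\calA$. It shows that $\Lie\calA'$ is a subbundle of $j'^*\Lie\calA$ on all of $T'$. At the generic point of $T'$, this subbundle is the image of $j'^*\varphi$. Hence it contains the image everywhere, and it equals the image on a dense open subset of $T'$. So (1) holds for $T'$, and (2) holds for all $x$ in a dense open subset of $Z$. We conclude by noetherian induction.
\end{proof}

\begin{prop}\label{key}
Let $(T,\calA,f)$ be a reduction of $G$. There are finitely many reductions $(T_i,\calA_i,f_i)$ of $G_T$, with structure maps $j_i:T_i\to T$, such that:
\begin{enumerate}
\item $P_{\calA_i}(z)$ divides $P_\calA(z)$ on $T_i$;
\item for every $\alpha\in\CH_*(T)[z]$, there are $\beta_i\in\CH_*(T_i)[z]$ with
\begin{equation}\label{eqkey}
P_G(z)\cap\alpha=\sum_i j_{i*}\bigl(P_{\calA_i}(z)\cap\beta_i\bigr).
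\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
We take the reductions of Lemma \ref{strata}, indexed by $i\ge1$, together with $(T_0,\calA_0,f_0)=(T,\calA,f)$. Dualizing Lemma \ref{strata}(1) gives exact sequences of vector bundles
\[
0\to K_i\to j_i^*\omega_\calA\to\omega_{\calA_i}\to0,
\]
which proves (1).

For (2), we may assume by linearity that $\alpha\in\CH_*(T)$. If $\calA$ is trivial, then $P_{\calA_0}=1$ and there is nothing to prove. Otherwise, let $p:\bP(\omega_\calA)\to T$ be the bundle of lines, and let $\zeta=c_1(\calO(1))$. By the projective bundle theorem \cite[\S3.2--3.3]{Ful}, the map
\begin{equation}\label{pb}
\CH_*(T)[z]\longrightarrow\CH_*(\bP(\omega_\calA)),\qquad z^m\gamma\longmapsto\zeta^m\cap p^*\gamma,
\end{equation}
is surjective, with kernel $P_\calA(z)\cap\CH_*(T)[z]$.

The composition of $\calO(-1)\to p^*\omega_\calA$ with $\varphi^\vee$ is a section of $p^*\omega_G\otimes\calO(1)$. Its zero locus is
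\[
Y=\{(x,\ell)\mid\ell\subset\ker\varphi^\vee(x)\}.
\]
The top Chern class of $p^*\omega_G\otimes\calO(1)$ is $P_G(\zeta)$, and it vanishes on the complement of $Y$. By the localization sequence, $P_G(\zeta)\cap p^*\alpha$ is the pushforward of a class on $Y$.

Now $\ker\varphi^\vee(x)$ is the annihilator of the image of $\varphi(x)$, while $K_i$ is the annihilator of $\Lie\calA_i$. So Lemma \ref{strata}(1) shows that the proper maps $\bP(K_i)\to\bP(\omega_\calA)$ have image in $Y$, and Lemma \ref{strata}(2) shows that they cover $Y$. It follows that $P_G(\zeta)\cap p^*\alpha$ is a sum of pushforwards of classes $\gamma_i\in\CH_*(\bP(K_i))$.

By the projective bundle theorem for $K_i$, each $\gamma_i$ is represented by a polynomial $\beta_i\in\CH_*(T_i)[z]$. The subvariety $\bP(K_i)\subset\bP(j_i^*\omega_\calA)$ is the zero scheme of a regular section of $\omega_{\calA_i}\otimes\calO(1)$. Therefore the image of $\gamma_i$ in $\CH_*(\bP(j_i^*\omega_\calA))$ is represented by $P_{\calA_i}(z)\cap\beta_i$. Flat pullback commutes with proper pushforward, so
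\[
P_G(z)\cap\alpha-\sum_{i\ge1}j_{i*}\bigl(P_{\calA_i}(z)\cap\beta_i\bigr)
\]
lies in the kernel of \eqref{pb}. It is thus of the form $P_\calA(z)\cap\beta_0$, which gives \eqref{eqkey}.
\end{proof}

\subsection{The vanishing theorem}

\begin{proof}[Proof of Theorem \ref{vanishing}]
We may assume that $G$ has constant relative dimension $g\ge u$. By \eqref{square}, we have to show that $P_G(z)P_G(-z)\cap\alpha$ is divisible by $z^{2(g-u)}$ for every $\alpha\in\CH_*(S)$. Since every closed subvariety of $S$ is covered by a reduction, it suffices to treat a class $\alpha\in\CH_*(T)$, where $(T,\calA,f)$ is a reduction of $G$.

Write $P_G(z)\cap\alpha$ as in \eqref{eqkey}. Then apply Proposition \ref{key} to each $(T_i,\calA_i,f_i)$ and to the polynomial $\beta_i(-z)$, and substitute $-z$ for $z$ in the result. We obtain reductions $(T_{il},\calA_{il},f_{il})$, proper maps $j_{il}:T_{il}\to T_i$, and polynomials $\beta_{il}$ such that
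\[
P_G(-z)\cap\beta_i=\sum_l j_{il*}\bigl(P_{\calA_{il}}(-z)\cap\beta_{il}\bigr).
\]
Moreover, on $T_{il}$ we have a factorization $P_{\calA_i}(z)=Q_{il}(z)P_{\calA_{il}}(z)$. The projection formula now gives
\[
P_G(z)P_G(-z)\cap\alpha=\sum_{i,l}(j_i\circ j_{il})_*\Bigl(Q_{il}(z)\,P_{\calA_{il}}(z)\,P_{\calA_{il}}(-z)\cap\beta_{il}\Bigr).
\]
By \eqref{dimred}, each $\calA_{il}$ has relative dimension at least $g-u$. By \eqref{mumford}, every term on the right is divisible by $z^{2(g-u)}$.
\end{proof}

Applying the theorem over the open set where $u_G<k$ (Cor.~\ref{closed}) and using the localization sequence, we get:

\begin{cor}\label{support}
Let $G$ be a group over a variety $S$. For every $k$, the class $c_{2k}(\omega_G\oplus\omega_G^\vee)\cap[S]$ is represented by a rational cycle supported on $\{s\in S\mid u_G(s)\ge k\}$. \qed
\end{cor}

\begin{rem}
The range in Theorem \ref{vanishing} is optimal for every $u$. Let $W\to\bP^2$ be the smooth locus of a Weierstrass family $y^2=x^3+a_4x+a_6$, where $a_4$ and $a_6$ are general forms of degrees $4$ and $6$. Then $\omega_W=\calO(1)$. The product $W^u\to(\bP^2)^u$ has fibers of unipotent rank at most $u$. Denoting by $h_1,\dots,h_u$ the hyperplane classes, we find $c_{2u}(\omega\oplus\omega^\vee)=(-1)^uh_1^2\cdots h_u^2\ne0$.
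\end{rem}

The theorem gives in particular a form of Mumford's relation for curves with arbitrary singularities, which need not be planar, Gorenstein or smoothable.

\begin{cor}\label{curves}
Let $q:C\to S$ be a flat projective family of connected reduced curves, with $S$ as in Theorem \ref{vanishing}, and let $\mathbb E=(R^1q_*\calO_C)^\vee$. Assume that every fiber satisfies $\sum_x(\delta_x-r_x+1)\le u$, where $\delta_x$ is the delta invariant and $r_x$ is the number of branches at $x$. Then $c(\mathbb E)c(\mathbb E^\vee)$ has no terms of degree greater than $2u$.
\end{cor}

\begin{proof}
The relative Jacobian $\Pic^0_{C/S}$ is a group over $S$ with Lie algebra $R^1q_*\calO_C$. The unipotent rank of its fiber at $s$ is the colength of $\calO_{C_s}$ in its seminormalization, which is the given sum (see \cite[\S8.4 and \S9.2]{BLR}).
\end{proof}

\section{The Picard groups of the fibers of a Lagrangian fibration}\label{sec_lag}

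\subsection{The relative Picard group}
Let $\pi:X\to B=\bP^n$ be as in Theorem \ref{main}. By Matsushita \cite{Mat00,Mat05}, the map $\pi$ is equidimensional, hence flat, and
\begin{equation}\label{matsushita}
R^i\pi_*\calO_X\cong\Omega^i_B\qquad\text{for all }i.
\end{equation}
The following consequence is standard. We include the argument because $\pi$ may have non-reduced fibers.

\begin{lemma}\label{pic}
The groups $\Pic^0(X_b)$ are the fibers of a group $G$ over $B$ with $\Lie G\cong\Omega^1_B$.
\end{lemma}

\begin{proof}
All the sheaves \eqref{matsushita} are locally free, so their formation commutes with arbitrary base change. In particular $\pi$ is cohomologically flat in degree $0$. By Artin's theorem, $\Pic_{X/B}$ is then a quasi-separated algebraic space, locally of finite type over $B$, with Lie algebra $R^1\pi_*\calO_X$ \cite[\S8.3--8.4]{BLR}.

Let $(R,\mathfrak m)$ be an Artin local $\C$-algebra with residue field $\C$, and let $\Spec R\to B$ be a morphism with image $b$. The exponential identifies the kernel of $\Pic(X_R)\to\Pic(X_b)$ with
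\[
H^1(X_R,\mathfrak m\calO_{X_R})=\mathfrak m\otimes_RH^1(X_R,\calO_{X_R}).
\]
By base change, a surjection of such rings induces a surjection of these kernels. So $\Pic_{X/B}$ is smooth over $B$ on an open neighborhood $U$ of the zero section.

The multiplication map $U\times_BU\to\Pic_{X/B}$ is smooth. Its image is therefore open and smooth over $B$, and it contains all the groups $\Pic^0(X_b)$. Hence the union $G$ of these groups is open and smooth (see \cite{Rom} for the openness). Finally, $G$ is quasi-compact, since it is the image of $U'\times_BU'$ for any quasi-compact open neighborhood $U'\subset G$ of the zero section.
\end{proof}

\subsection{Local monodromy and the OG10 example}
The exponential sequence gives $\Pic^0(X_b)=H^1(X_b,\calO)/H^1(X_b,\Z)$. Comparing the ranks of the fundamental groups, we obtain
\begin{equation}\label{betti}
b_1(X_b)=2a(b)+t(b)\le2n-2u(b).
\end{equation}
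Let $X_{b'}$ be a smooth fiber near $X_b$. By the local invariant cycle theorem \cite[6.2.9]{BBD}, $H^1(X_b,\Q)$ surjects onto the invariants of the local monodromy group in $H^1(X_{b'},\Q)$. So these invariants have dimension at most $2n-2u(b)$. This bounds the loci $\Sigma_k$ from above in examples.

\begin{prop}\label{sharp}
Let $\pi:X\to(\bP^5)^\vee$ be the compactified intermediate Jacobian fibration \cite{LSV} of a general cubic fourfold. Then $\dim\Sigma_1\le3$, $\dim\Sigma_2\le1$, and $\Sigma_3=\emptyset$.
\end{prop}

\begin{proof}
Let $V_b$ be the hyperplane section of the cubic corresponding to $b$, and let $\mu(b)$ be its total Milnor number. The singularities of $V_b$ are simple, and they are versally deformed by the hyperplane sections. Hence the locus where $\mu\ge m$ has codimension at least $m$ (\cite[Prop.~3.6]{LSV}; see also \cite[\S2]{HLS}).

For $b'$ general near $b$, we have $H^1(X_{b'},\Q)\cong H^3(V_{b'},\Q)$, compatibly with monodromy. The image of $H^3(V_b,\Q)$ in this space is invariant, and it has codimension at most $\mu(b)$ by the vanishing cycle sequence. Thus $10-\mu(b)\le10-2u(b)$, that is, $2u(b)\le\mu(b)$. So $\Sigma_k$ has codimension at least $2k$.
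\end{proof}

\section{Completion of the proof of Theorem \ref{main}}\label{sec_end}

Let $G$ be the group of Lemma \ref{pic}, so that $u_G(b)=u(b)$ and $\omega_G\cong T_{\bP^n}$. The loci $\Sigma_k$ are closed by Corollary \ref{closed}. If $h$ is the hyperplane class, the Euler sequence gives $c(\omega_G\oplus\omega_G^\vee)=(1-h^2)^{n+1}$. Hence
\[
c_{2k}(\omega_G\oplus\omega_G^\vee)=(-1)^k\binom{n+1}{k}h^{2k}.
\]
For $2k\le n$, this is a non-zero element of $\CH_{n-2k}(\bP^n)$. By Corollary \ref{support}, it is represented by a cycle supported on $\Sigma_k$. Therefore $\Sigma_k$ contains a subvariety of dimension $n-2k$. \qed

\begin{cor}\label{cor_fibers}
Let $\pi:X\to\bP^n$ be as in Theorem \ref{main}.
\begin{enumerate}
\item There is a fiber with $a(b)\le\lceil n/2\rceil$ and $b_1(X_b)\le2\lceil n/2\rceil$.
\item If $n\ge2$, every surface in $\bP^n$ contains a point $b$ such that $X_b$ is non-reduced or not seminormal. In particular, such a fiber is neither semi-log canonical nor Du Bois.
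\end{enumerate}
\end{cor}

\begin{proof}
For (1), take $b\in\Sigma_{\lfloor n/2\rfloor}$ and use \eqref{betti}. For (2), note that $\Sigma_1$ has dimension at least $n-2$, so it meets every surface. On the other hand, the group $\Pic^0$ of a reduced seminormal projective scheme is semi-abelian (see \cite{Geisser}).
\end{proof}

\end{document}
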